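\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Wild division algebras over Henselian fields]
{Cyclicity of wild division algebras over Henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a Henselian field with global residue field, the location of
noncrossed products is understood for tame division algebras. We treat
the wild ones, for discrete valuations in characteristic $p$.

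We show that if the residue field $K$ satisfies $[K:K^p]\leq p$, then
every division algebra of $p$-power degree is cyclic. We also compute
the index of every $p$-primary Brauer class: it is $p^j$ times the
index of its first tame multiple $p^j\alpha$.

It follows that $\F_q(t)((x))$ carries no noncrossed products of
$p$-power degree, that the known index bounds guarantee crossed
products throughout its Brauer group, and that all division algebras
over two-dimensional local fields of positive characteristic are
crossed products.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a division algebra of finite dimension over its center $F$.
One calls $D$ a \emph{crossed product} if some maximal subfield of $D$
is Galois over $F$, and \emph{cyclic} if the Galois group can be taken
cyclic. The first noncrossed products are due to Amitsur
\cite{amitsur}. In characteristic $p$ there are both noncyclic
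algebras \cite{amitsur-saltman} and noncrossed products
\cite{saltman78} of $p$-power degree.

Brussel \cite{brussel95,brussel02} found noncrossed products over
fields as small as $\Q((x))$ and $\F_q(t)((x))$. This raised the
problem of locating them in the Brauer group of a Henselian field $F$
with global residue field $K$. Hanke and Sonn \cite{hanke-sonn}, and
then Hanke, Neftin and Sonn \cite{hns}, did so for the classes that are
split by an unramified extension. When the valuation is discrete with
uniformizer $x$, Witt's theorem \cite{witt} writes such a class
uniquely as
\begin{equation}\label{eq:witt}
\beta+(\chi,x),
\end{equation}
where $\beta\in\Br(K)$ and $\chi$ is a character of the absolute Galois
group of $K$. Write $|\chi|$ for the order of $\chi$, and $K(\chi)$ for
the cyclic extension it defines. The theorem of \cite{hns} attaches to
$\chi$ a bound $b_\ell(\chi)$ for each prime $\ell$. All classes
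\eqref{eq:witt} of index $m|\chi|$ are crossed products if and only if
the exponent of every $\ell$ in $m$ is at most $b_\ell(\chi)$. Hanke,
Neftin and Wadsworth \cite{hnw} extended the description to all tame
division algebras.

When $K$ has characteristic $p$, this leaves out the \emph{wild}
$p$-primary classes, those that no unramified extension splits. They
have no description of the form \eqref{eq:witt}, and the crossed
product criterion of \cite{hnw} does not apply to them. We settle their
case for discrete valuations in equal characteristic. The residue field
need not be global.

\begin{thm}\label{thm:main}
Let $F$ be a Henselian discretely valued field of characteristic $p$
whose residue field $K$ satisfies $[K:K^p]\leq p$. Then every central
division $F$-algebra of $p$-power degree is cyclic.
\end{thm}

The hypothesis holds for global fields, for local fields, and for
function fields of curves over any perfect field. It cannot be relaxed
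to $[K:K^p]\leq p^2$ (Example \ref{ex:rank2}).

Index and exponent may differ over $F$, so a proof of Theorem
\ref{thm:main} has to find the index. Call a $p$-primary class
\emph{tame} if it is not wild. Define the \emph{depth} of a $p$-primary
class $\alpha$ to be the least $j\geq0$ for which $p^j\alpha$ is tame.
We write $\alpha^L$ for the restriction of $\alpha$ to a field $L$.

\begin{thm}\label{thm:index}
Let $F$ be as in Theorem \ref{thm:main}. Let $\alpha\in\Br(F)$ be
$p$-primary of depth $j$, and write $p^j\alpha=\beta+(\chi,x)$. Then
\[
\ind\alpha=p^j\ind(p^j\alpha)=p^j\,|\chi|\,\exp\beta^{K(\chi)}.
\]
\end{thm}

Thus a wild class has the smallest index that its first tame multiple
permits. In particular, adding a wild class to a tame one can lower the
index (Example \ref{ex:indices}).

\begin{cor}\label{cor:location}
Let $F$ be a Henselian discretely valued field of characteristic $p$
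with residue field $K$, and let $D$ be a central division $F$-algebra.
\begin{enumerate}
\item[(a)] Suppose $K$ is global. If the prime-to-$p$ component of $D$
is a crossed product, then so is $D$. In particular, $D$ is a crossed
product whenever that component lies below the bounds of \cite{hns}.
\item[(b)] If $K$ is a local field, then $D$ is a crossed product.
\item[(c)] If $K$ is the function field of a curve over an
algebraically closed field, then $D$ is cyclic.
\end{enumerate}
\end{cor}

Wild algebras of degree $p$ were studied by Saltman \cite{saltman80}
and Tignol \cite{tignol}, and $p$-algebras over maximally complete
fields by Aravire and Jacob \cite{aravire-jacob}. Zheglov
\cite{zheglov} proved that index equals exponent over $K((x))$ when $K$
is a $C_1$ field, and pointed to cyclicity in degree $p^k$ as a
direction for further work. Chipchakov \cite{chipchakov} determined the
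residue fields for which index and exponent always agree. Zhao
\cite{zhao} studied the period-index problem over $K((x))$ with
$[K:K^p]=p$ by means of Kato's Swan conductor. His results include the
cyclicity of algebras of exponent $p$ when $K$ is local.

The filtration used in \S\ref{sec:expp} is Kato's \cite{kato}, and the
calculations there for exponent $p$ are of the same kind as those in
\cite{kato,zhao}. The new part is the passage to arbitrary exponent. We
build a simple purely inseparable splitting field one step of degree
$p$ at a time. At each step, either the class stays wild and its tame
multiple becomes simpler, or the wildness that disappears is used to
cancel a tame class of exponent $p$ of our choice.

Our results are limited to discrete valuations in equal characteristic.
We do not locate the wild noncrossed products in mixed characteristic
or in higher rank. Nor do we decide Albert's question whether all
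division algebras of prime degree are cyclic \cite[Problem~1.1]{abgv},
which was recently answered positively in degree $5$ \cite{bvdb}.

Section \ref{sec:reduction} reduces both theorems to classes of depth
one, and Section \ref{sec:wild} treats these. Section
\ref{sec:examples} contains examples.

\section{Reduction to depth one}\label{sec:reduction}

\subsection{Setup}\label{sec:setup}

From now on all Brauer classes and characters have $p$-power order,
except in the proof of Corollary \ref{cor:location}. For a field $E$ of
characteristic $p$, let $X(E)$ be the group of such characters of its
absolute Galois group. For $\chi\in X(E)$ and $y\in E^\times$, let
$(\chi,y)$ be the class of the corresponding cyclic algebra. The
classes split by $E(\chi)$ are exactly those of the form $(\chi,y)$,
and $(\chi,y)=0$ if and only if $y$ is a norm from $E(\chi)$.

We use four classical facts; see \cite[Chapters V, VII and IX]{albert}
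and \cite[Chapter~4]{jacobson}.
\begin{enumerate}
\item[(A1)] If $y\notin E^p$ and $E(y^{1/p^n})$ splits $\alpha$, then
$\alpha=(\chi,y)$ for some $\chi\in X(E)$ with $p^n\chi=0$. In
particular, a division algebra of degree $p^n$ that is split by such a
field is cyclic.
\item[(A2)] The isomorphism $E^{1/p}\to E$, $c\mapsto c^p$, carries
$\alpha^{E^{1/p}}$ to $p\alpha$ and $\chi^{E^{1/p}}$ to $\chi$.
\item[(A3)] The group $X(E)$ is divisible.
\item[(A4)] If $\alpha\neq0$, then $\ind(p\alpha)\leq(\ind\alpha)/p$.
\end{enumerate}
Suppose $[E:E^p]=p$ and $c\in E\setminus E^p$. Then
$E^{1/p^n}=E(c^{1/p^n})$, so (A1)--(A3) give:
\begin{enumerate}
\item[(A5)] Every class over $E$ of exponent dividing $p^n$ has the form
$(\chi,c)$ with $p^n\chi=0$. Hence every class is divisible by $p$, and
its index equals its exponent.
\end{enumerate}

Let $F$ be as in Theorem \ref{thm:main}. The finite separable
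extensions $L$ of $F$ correspond bijectively to those of its
completion, and $\Br(L)\to\Br(\widehat L)$ is an isomorphism
\cite[\S7.1]{cts}. Completion therefore preserves index, depth and
cyclicity. So we may assume that $F=K((x))$.

If $K$ is perfect, then $[F:F^p]=p$ and all classes over $F$ are tame.
Both theorems then follow from (A5) and formula \eqref{eq:tameindex}
below. We assume from now on that $[K:K^p]=p$, so that $[F:F^p]=p^2$.

Let $v$, $\cO$ and $\fm$ be the valuation, the valuation ring and the
maximal ideal of $F$. Set $U=1+\fm$, and fix $t\in K\setminus K^p$. We
view $\Br(K)$ and $X(K)$ as the unramified classes and characters over
$F$. Elements of $U$ are norms from unramified extensions, so
\begin{equation}\label{eq:units}
(\chi,u)=0\qquad\text{for }\chi\in X(K),\ u\in U.
\end{equation}
The index formula \cite[Theorem~5.15(a)]{jw} and (A5) give
\begin{equation}\label{eq:tameindex}
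\ind\bigl(\beta+(\chi,x)\bigr)=|\chi|\,\ind\beta^{K(\chi)}
=|\chi|\,\exp\beta^{K(\chi)}.
\end{equation}

By a \emph{step} over $F$ we mean an extension $L=F(y^{1/p})$ of degree
$p$. We use two kinds of steps.
\begin{itemize}
\item If $y$ is a uniformizer, we call $L$ \emph{ramified}. It has
residue field $K$ and uniformizer $y^{1/p}$.
\item If $y$ is a unit whose residue is not in $K^p$, we call $L$
\emph{fierce}. It has residue field $K^{1/p}$ and uniformizer $x$.
\end{itemize}
Every step is again a Laurent series field whose residue field has
degree $p$ over its subfield of $p$-th powers. If $dy\wedge dy'\neq0$
in $\Omega^2_F$, then $y$ and $y'$ define different steps.

\subsection{Theorems \ref{thm:main} and \ref{thm:index}}

For a class $\alpha$ of depth $j$, set
\[
N(\alpha):=p^j\ind(p^j\alpha).
\]
Then $N(\alpha)=1$ only for $\alpha=0$. The classes
$\alpha,p\alpha,\dots,p^{j-1}\alpha$ are nonzero, so (A4) yields
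\begin{equation}\label{eq:lower}
N(\alpha)\leq\ind\alpha.
\end{equation}
Both theorems follow from:

\begin{prop}\label{prop:step}
Let $\alpha\neq0$, and let $F_0$ be a step over $F$. There is a step
$L\neq F_0$ over $F$ such that $N(\alpha^L)\leq N(\alpha)/p$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:index}]
Let $\alpha\neq0$. Apply Proposition \ref{prop:step} repeatedly to
obtain a tower of steps
\[
F=L_0\subset L_1\subset\dots\subset L_n,\qquad
\alpha^{L_n}=0,\qquad p^n\leq N(\alpha).
\]
For $i\geq1$ the field $L_{i-1}^{1/p}$ is a step over $L_i$, and we
choose $L_{i+1}$ different from it.

We claim that every $L_i/F$ is simple. This is clear for $i=1$. Assume
it for some $i\geq 1$. The intermediate fields of a simple purely
inseparable extension form a chain, so every element of
$L_i\setminus L_{i-1}$ generates $L_i$ over $F$. Write
$L_{i+1}=L_i(z)$ with $z^p\in L_i$. Since $L_{i+1}\neq L_{i-1}^{1/p}$,
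we have $z^p\notin L_{i-1}$. Hence $L_i=F(z^p)$ and $L_{i+1}=F(z)$,
which proves the claim.

By \eqref{eq:lower},
\[
\ind\alpha\leq[L_n:F]=p^n\leq N(\alpha)\leq\ind\alpha,
\]
so equality holds throughout. With \eqref{eq:tameindex}, this is
Theorem \ref{thm:index}. The division algebra underlying $\alpha$ has
degree $p^n$ and is split by the simple purely inseparable extension
$L_n$ of degree $p^n$. It is cyclic by (A1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:location}]
Write $D=D_p\otimes D'$, where $D_p$ has $p$-power degree and $D'$ has
degree prime to $p$. The algebra $D_p$ is cyclic by Theorem
\ref{thm:main}. A tensor product of crossed products of coprime degrees
is a crossed product, and it is cyclic if both factors are. This proves
(a). In case (b), $D'$ is tame and hence a crossed product by
\cite{hnw}. In case (c), $\Br(K)=0$ by Tsen's theorem, so the class of
$D'$ is of the form $(\chi,x)$ and has index $|\chi|$.
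\end{proof}

\subsection{Tame classes}

We record the effect of a step on a tame class.

\begin{lem}\label{lem:tame}
Let $\beta\in\Br(K)$ and $\chi\in X(K)$.
\begin{enumerate}
\item[(i)] If $L$ is a fierce step, then $(\beta+(\chi,x))^L$ has index
$|\chi|\exp(p\beta)^{K(\chi)}$.
\item[(ii)] If $y_0$ is a uniformizer, $y\in y_0U$ and
$L=F(y^{1/p})$, then $(\chi,y_0)^L$ has index $|p\chi|$.
\item[(iii)] In each of \textup{(i)} and \textup{(ii)}, the field $L$
can be chosen different from any given step $F_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The residue field of $L$ is $K^{1/p}$. Apply \eqref{eq:tameindex}
over $L$, and then (A2).

(ii) By \eqref{eq:units},
$(\chi,y_0)^L=(\chi,y)^L=(p\chi,y^{1/p})$. Apply \eqref{eq:tameindex}
over $L$.

(iii) The elements $t$ and $t+x$ define different steps, and so do
$y_0$ and $y_0(1+ty_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step} in depth zero]
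Let $\alpha=\beta+(\chi,x)$. If $\beta^{K(\chi)}\neq0$, take a fierce
step $L\neq F_0$ and apply Lemma \ref{lem:tame}(i). Otherwise
$\beta=(\chi,c)$ with $c\in K^\times$. Then $\alpha=(\chi,cx)$ with
$\chi\neq0$, and Lemma \ref{lem:tame}(ii) applies with $y_0=cx$.
\end{proof}

\subsection{Classes of higher depth}

A step lowers the depth by at most one, which gives the following
reduction.

\begin{lem}\label{lem:depth}
If Proposition \ref{prop:step} holds in depth one, then it holds in
every depth $j\geq2$.
\end{lem}

\begin{proof}
Let $\alpha$ have depth $j\geq2$. Then $\gamma:=p^{j-1}\alpha$ has
depth one, and $N(\alpha)=p^{j-1}N(\gamma)$. Choose a step $L\neq F_0$
with $N(\gamma^L)\leq N(\gamma)/p$.

Suppose $p^{j-2}\alpha^L$ were tame. Since $L\subset F^{1/p}$, the
restriction of $p^{j-2}\alpha$ to $F^{1/p}$ would be tame. The
isomorphism in (A2) respects the valuation rings, so $p^{j-1}\alpha$
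would be tame, a contradiction. Hence $\alpha^L$ has depth at least
$j-1$, and
\[
N(\alpha^L)=p^{j-1}N(\gamma^L)\leq N(\alpha)/p.\qedhere
\]
\end{proof}

\section{Wild classes}\label{sec:wild}

\subsection{Classes of depth one}

We need two ingredients. The first says that a step which makes a wild
class of exponent $p$ tame can be perturbed so as to split it. Its
proof occupies \S\ref{sec:expp}.

\begin{prop}\label{prop:expp}
Let $w$ be a wild class of exponent $p$, and let $F_0$ be a step.
\begin{enumerate}
\item[(i)] Some step $L\neq F_0$ splits $w$.
\item[(ii)] Let $y$ be a uniformizer, or a unit whose residue is not in
$K^p$. If $w$ becomes tame over $F(y^{1/p})$, then there is $y'\in yU$
such that $F(y'^{1/p})$ splits $w$ and is different from $F_0$.
\end{enumerate}
\end{prop}

The second ingredient concerns the residue field.

\begin{lem}\label{lem:cover}
Let $\beta\in\Br(K)$ and $\chi\in X(K)$, and suppose $K(\chi)$ splits
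$p\beta$. Then there is $\chi'\in X(K)$ with $p\chi'=\chi$ such that
$K(\chi')$ splits $\beta$.
\end{lem}

\begin{proof}
Write $p\beta=(\chi,c)$. We first arrange that $c\notin K^p$. It is
enough to find a norm from $M:=K(\chi)$ that is not a $p$-th power. If
$\lambda$ generates $M$ over $K$, then so does $\lambda^p$. The minimal
polynomial $h$ of $\lambda^p$ is separable and has coefficients in
$K^p$. As $K$ is infinite, there is $s\in t+K^p$ with
$h(s)h'(s)\neq0$. The norm $h(s)$ of $s-\lambda^p$ has differential
$h'(s)\,dt\neq0$, as required.

By (A3), choose $\chi_1$ with $p\chi_1=\chi$. The class
$\beta-(\chi_1,c)$ is killed by $p$. By (A5) it equals $(\psi,c)$ with
$p\psi=0$. Put $\chi'=\chi_1+\psi$. Then $p\chi'=\chi$ and
$\beta=(\chi',c)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step} in depth one]
Let $\gamma$ be wild with $p\gamma=\beta+(\chi,x)$. Put $|\chi|=p^r$
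and $\exp\beta^{K(\chi)}=p^s$, so that $N(\gamma)=p^{r+s+1}$. It
suffices to find a step $L\neq F_0$ with one of the following
properties:
\begin{enumerate}
\item[(W)] $\gamma^L$ is wild and $\ind(p\gamma^L)\leq p^{r+s-1}$;
\item[(T)] $\gamma^L$ is tame and $\ind\gamma^L\leq p^{r+s}$.
\end{enumerate}

\emph{Case $r=s=0$.} Here $\gamma$ has exponent $p$, and Proposition
\ref{prop:expp}(i) gives (T).

\emph{Case $s=0$, $r\geq1$.} As in depth zero, $p\gamma=(\chi,y_0)$ for
a uniformizer $y_0$. Choose $\chi'\in X(K)$ with $p\chi'=\chi$. Then
\[
w:=\gamma-(\chi',y_0)
\]
is wild of exponent $p$. Choose $y\in y_0U$ with
$L:=F(y^{1/p})\neq F_0$. By Lemma \ref{lem:tame}(ii),
$\ind(p\gamma^L)=p^{r-1}$. So (W) holds if $\gamma^L$ is wild.

Otherwise $w^L$ is tame. Proposition \ref{prop:expp}(ii) gives
$y'\in y_0U$ such that $L':=F(y'^{1/p})$ splits $w$ and differs from
$F_0$. Then $\gamma^{L'}=(\chi',y_0)^{L'}$ is tame of index
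$|p\chi'|=p^r$. Thus $L'$ satisfies (T).

\emph{Case $s\geq1$.} Apply Lemma \ref{lem:cover} to $p^{s-1}\beta$.
This gives $\chi'\in X(K)$ with
\[
p\chi'=\chi,\qquad \exp\beta^{K(\chi')}\leq p^{s-1}.
\]
By (A5), choose $\beta'\in\Br(K)$ with $p\beta'=\beta$. Then
\[
w:=\gamma-\beta'-(\chi',x)
\]
is wild of exponent $p$. Choose a fierce step $L=F(y^{1/p})\neq F_0$.
By Lemma \ref{lem:tame}(i), $\ind(p\gamma^L)=p^{r+s-1}$. So (W) holds
if $\gamma^L$ is wild.

Otherwise $w^L$ is tame. Proposition \ref{prop:expp}(ii) gives a step
$L'=F(y'^{1/p})\neq F_0$ with $y'\in yU$ that splits $w$. This step is
again fierce, and $\gamma^{L'}=(\beta'+(\chi',x))^{L'}$ is tame. By
Lemma \ref{lem:tame}(i),
\[
\ind\gamma^{L'}=|\chi'|\exp\beta^{K(\chi')}
\leq p^{r+1}p^{s-1}=p^{r+s}.
\]
Thus $L'$ satisfies (T).
\end{proof}

\subsection{Classes of exponent $p$}\label{sec:expp}

It remains to prove Proposition \ref{prop:expp}. Write $[g,y)$ for the
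class $(\psi,y)$, where $\psi$ is the Artin--Schreier character of
$g\in F$. By \cite[\S9.2]{gs}, the rule $g\dlog y\mapsto[g,y)$ defines
a surjective homomorphism from $\Omega^1_F$ to the $p$-torsion of
$\Br(F)$. We denote it by $\omega\mapsto[\omega]$. It kills exact
forms, and $[g^p,y)=[g,y)$.

Let $\Lambda\subset\Omega^1_F$ be the $\cO$-module spanned by
$\dlog F^\times$. For every uniformizer $y$ we have $F=K((y))$, and
$\Lambda$ is free on $\dlog t$ and $\dlog y$. Moreover
$\dlog U\subset\fm\Lambda$. Let $B_m$ be the image of
$\fm^{-m}\Lambda$ in $\Br(F)$. By Hensel's lemma, $B_{-1}=0$ and the
classes in $B_0$ are tame. We shall use that
\begin{equation}\label{eq:change}
[g,y')\equiv[g,y)\pmod{B_{m-1}}
\qquad\text{if }v(g)\geq-m\text{ and }y'\in yU.
\end{equation}

The next lemma allows us to avoid the field $F_0$.

\begin{lem}\label{lem:avoid}
Suppose $dg\wedge dy\neq0$. Then there is $y'\in yU$ such that
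$[g,y')=[g,y)$ and $F(y'^{1/p})$ is a step different from $F_0$.
\end{lem}

\begin{proof}
Take a nonzero $c\in F^p$ of large valuation, so that
\[
u:=1+c^pg-c^{p-1}=c^p\,(g+c^{-p}-c^{-1})
\]
lies in $U$. With $h=g+c^{-p}-c^{-1}$ we have
$[g,u)=[h,h)=[dh]=0$. Also
$dy\wedge d(yu)=yc^p\,dy\wedge dg\neq0$. So $y$ and $yu$ define
different steps, and one of them is not $F_0$.
\end{proof}

Let $y$ be a uniformizer and $n\geq1$. We call $g\in F$
\emph{$y$-reduced of order $n$} if
$g\equiv ay^{-n}\pmod{\fm^{1-n}}$ with $a\in K\setminus K^p$. Such an
element is also $y'$-reduced for every $y'\in yU$, and it satisfies
$dg\wedge dy\neq0$. A reduced symbol absorbs all smaller errors:

\begin{lem}\label{lem:absorb}
Let $g$ be $y$-reduced of order $n$. Suppose $w\equiv[g,y)$ modulo
$B_m$ for some $m<n$. Then $w=[g',y')$, where $y'\in yU$ and $g'$ is
$y'$-reduced of order $n$.
\end{lem}

\begin{proof}
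We use induction on $m$. For $m=-1$ there is nothing to prove, so let
$m\geq0$. Let $a$ be the leading coefficient of $g$. Since $da$ spans
$\Omega^1_K$, there are $u,e\in K$ with
\[
w\equiv[g,y)+\bigl[y^{-m}(-u\,da+e\dlog y)\bigr]\pmod{B_{m-1}}.
\]
Put $y_1=y(1+uy^{n-m})\in yU$. Modulo $\fm^{1-m}\Lambda$,
\begin{align*}
g\dlog(y_1/y)&\equiv y^{-m}\bigl(a\,du+(n-m)au\dlog y\bigr)\\
&=d(auy^{-m})+y^{-m}\bigl(-u\,da+nau\dlog y\bigr).
\end{align*}
Together with \eqref{eq:change}, this gives $w\equiv[g_1,y_1)$ modulo
$B_{m-1}$, where $g_1=g+(e-nau)y^{-m}$. Since $m<n$, the element $g_1$
is $y_1$-reduced of order $n$, and the induction applies.
\end{proof}

We also use the following remark. Every $e\in K$ can be written as
$\sum_{i=0}^{p-1}c_i^pt^i$, and $c_i^pt^i\dlog t$ is exact for
$i\neq0$. Therefore
\begin{equation}\label{eq:cartier}
[ex^{-n},t)=[c_0x^{-n/p},t)\qquad\text{whenever }p\mid n.
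\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:expp}\textup{(i)}]
Let $n$ be minimal with $w\in B_n$. As $w$ is wild, $n\geq1$. There are
$e,a\in K$ with
\[
w\equiv[ex^{-n},t)+[ax^{-n},x)\pmod{B_{n-1}}.
\]
By Lemmas \ref{lem:absorb} and \ref{lem:avoid}, it suffices to find a
uniformizer $y$ and a $y$-reduced $g$ of order $n$ such that
$w\equiv[g,y)$ modulo $B_{n-1}$.

Suppose $p\mid n$. The first summand lies in $B_{n-1}$ by
\eqref{eq:cartier}. If $a$ were a $p$-th power, the second would lie in
$B_{n/p}\subseteq B_{n-1}$, contrary to the choice of $n$. So we can
take $y=x$ and $g=ax^{-n}$.

Suppose $p\nmid n$. Since $d(ax^{-n})=x^{-n}da-nax^{-n}\dlog x$, the
second summand can be merged into the first. Thus we may assume $a=0$,
and then $e\neq0$. As $n$ is prime to $p$, there are $u,c\in K^\times$
with $u^ne=c^pt$. For $y=ux$ we obtain
\[
ex^{-n}\dlog t=y^{-n}d(c^pt)=d(c^pty^{-n})+nc^pty^{-n}\dlog y.
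\]
So we can take $g=nc^pty^{-n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expp}\textup{(ii)}]
Put $L=F(y^{1/p})$. By (A2), the class $w$ is split by
$F^{1/p}\supset L$.

\emph{The ramified case.} Let $\pi=y^{1/p}$. As $w^L$ is tame,
$w^L=\beta+(\psi,\pi)$, where $\beta\in\Br(K)$ and $\psi\in X(K)$ are
killed by $p$. The field $F^{1/p}$ has uniformizer $\pi$ and residue
field $K^{1/p}$. Since it splits $w$, we get $\psi^{K^{1/p}}=0$, and so
$\psi=0$. Hence $L$ splits $w-\beta$, and (A1) gives
\[
w=\beta+[g,y)
\]
for some $g\in F$. Here $\beta\in B_0$ by (A5), and $[g,y)$ is wild.

Suppose the leading term of $g$ is $c^py^{-n}$ with $c\in K$ and
$n\geq1$. If $p\nmid n$ we can delete this term, because
$c^py^{-n}\dlog y$ is exact. If $p\mid n$ we can replace it by
$cy^{-n/p}$. Either operation preserves $[g,y)$ and lowers the order of
the pole of $g$. As $[g,y)$ is wild, we never reach $v(g)\geq0$. So we
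may assume that $g$ is $y$-reduced. Now apply Lemma \ref{lem:absorb}
with $m=0$, followed by Lemma \ref{lem:avoid}.

\emph{The fierce case.} The residue of $y$ is a $p$-basis of $K$. By
Cohen's theorem \cite[Chapitre~IX, \S3]{bourbaki}, some coefficient
field of $F$ contains $y$. We may therefore assume $y=t$.

Write $w^L=\beta+(\psi,x)$, where $\beta\in\Br(K^{1/p})$ and
$\psi\in X(K^{1/p})=X(K)$ are killed by $p$. The field $F^{1/p}$ has
the same residue field as $L$, and it splits both $w$ and $(\psi,x)$.
Hence $\beta=0$. So $L$ splits $w-(\psi,x)$, and (A1) gives
\[
w=[e,x)+[g,t)\qquad\text{with }e\in K,\ g\in F.
\]
The class $[g,t)$ is wild. Applying \eqref{eq:cartier} repeatedly, we
may assume that the leading term of $g$ is $ax^{-n}$, with
$a\in K^\times$, $n\geq1$ and $p\nmid n$.

Put $u=e/(na)$ and $y_1=t(1+ux^n)\in tU$. Write $a\,du=c\dlog t$ with
$c\in K$. Then
\[
g\dlog(y_1/t)\equiv a\,du+nau\dlog x=c\dlog t+e\dlog x
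\pmod{\fm\Lambda}.
\]
Since $B_{-1}=0$, and $[c,t)=[c,y_1)$ by \eqref{eq:change}, it follows
that
\[
w=[g-c,y_1).
\]
The form $d(g-c)\wedge dy_1$ has leading term
$-nax^{-n}\dlog x\wedge dt$, so it is nonzero. Lemma \ref{lem:avoid}
completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

Let $K$ be a global field of characteristic $p$, and let
$t\in K\setminus K^p$. Our first example shows how wild ramification
lowers the index.

\begin{ex}\label{ex:indices}
Let $F=K((x))$ and $n\geq1$. Choose $\chi\in X(K)$ of order $p^n$, and
two primes of $K$ that split completely in $K(\chi)$. Let
$\beta\in\Br(K)$ have invariants $\pm1/p^n$ at these primes and $0$
elsewhere. The tame class $\tau=\beta+(\chi,x)$ has exponent $p^n$ and
index $p^{2n}$.

The class $[x^{-1},t)$ is wild. Indeed, over any finite unramified
extension of $F$, the Artin--Schreier extension defined by $x^{-1}$ is
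totally ramified of degree $p$. The norm of a unit therefore has a
$p$-th power as its residue, and $t$ is not a norm.

For $1\leq j\leq n$, use (A3) to choose $\psi_j\in X(F)$ such that
$p^{j-1}\psi_j$ is the Artin--Schreier character of $x^{-1}$. Then
$\alpha_j:=\tau+(\psi_j,t)$ has exponent $p^n$ and depth $j$, and
$p^j\alpha_j=p^j\tau$. Theorem \ref{thm:index} gives
\[
\ind\alpha_j=p^j\cdot p^{n-j}\cdot p^{n-j}=p^{2n-j}.
\]
By Theorem \ref{thm:main}, the underlying division algebras are all
cyclic.
\end{ex}

The second example is a form of the construction of Amitsur and Saltman
\cite{amitsur-saltman}. It shows that the hypothesis of Theorem
\ref{thm:main} cannot be weakened to $[K:K^p]\leq p^2$. It also shows
that the theorem fails for valuations of rank two with global residue
field.

\begin{ex}\label{ex:rank2}
Choose $\chi_1,\chi_2\in X(K)$ of order $p$ such that
$M=K(\chi_1)K(\chi_2)$ has local degree $p^2$ at two primes. Let
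$\beta\in\Br(K)$ have invariants $\pm1/p^2$ at these primes and $0$
elsewhere. Then $\beta$ has exponent $p^2$ and is split by $M$. Over
$F=K((x_1))((x_2))$, with its valuation of rank two, the class
\[
\alpha=\beta+(\chi_1,x_1)+(\chi_2,x_2)
\]
has index $p^2$ by \cite[Theorem~5.15(a)]{jw}. We show that the
underlying division algebra is not cyclic.

If it were cyclic, it would contain a purely inseparable extension
$L/F$ of degree $p$, and $\ind\alpha^L=p$. Since $F^{1/p}/F$ is
defectless, either the residue field or the value group of $L$ is
larger than that of $F$.

In the first case the value group is unchanged. The characters $\chi_1$
and $\chi_2$ stay independent, so $\ind\alpha^L\geq p^2$, a
contradiction.

In the second case, make a monomial change of the variables $x_1,x_2$
and the corresponding change of $\chi_1,\chi_2$. We may then assume
that $L$ contains a $p$-th root of $cx_1u$, where $c\in K^\times$ and
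$u$ is a unit with residue $1$. Thus
\[
\alpha^L=\bigl(\beta-(\chi_1,c)+(\chi_2,x_2)\bigr)^L.
\]
This class has index $p$ only if $K(\chi_2)$ splits
$\beta-(\chi_1,c)$. That forces $p\beta=0$, again a contradiction.
\end{ex}

\begin{thebibliography}{99}

\bibitem{albert} A.~A. Albert, \emph{Structure of algebras}, Amer.
Math. Soc. Colloq. Publ. 24, 1961.

\bibitem{amitsur} S.~A. Amitsur, \emph{On central division algebras},
Israel J. Math. 12 (1972), 408--420.

\bibitem{amitsur-saltman} S.~A. Amitsur and D.~Saltman, \emph{Generic
Abelian crossed products and $p$-algebras}, J. Algebra 51 (1978),
76--87.

\bibitem{aravire-jacob} R.~Aravire and B.~Jacob, \emph{$p$-algebras
over maximally complete fields}, Proc. Sympos. Pure Math. 58, Part 2,
Amer. Math. Soc., 1995, 27--49.

\bibitem{abgv} A.~Auel, E.~Brussel, S.~Garibaldi and U.~Vishne,
\emph{Open problems on central simple algebras}, Transform. Groups 16
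(2011), 219--264.

\bibitem{bvdb} P.~Belmans and M.~Van den Bergh, \emph{Division algebras
of degree 5 are cyclic}, arXiv:2612.05994.

\bibitem{bourbaki} N.~Bourbaki, \emph{Alg\`ebre commutative, Chapitres
8 et 9}, Masson, 1983.

\bibitem{brussel95} E.~Brussel, \emph{Noncrossed products and
nonabelian crossed products over $\Q(t)$ and $\Q((t))$}, Amer. J. Math.
117 (1995), 377--393.

\bibitem{brussel02} E.~Brussel, \emph{Non-crossed products over
function fields}, Manuscripta Math. 107 (2002), 343--353.

\bibitem{chipchakov} I.~Chipchakov, \emph{Henselian discrete valued
stable fields}, Turkish J. Math. 46 (2022), 1735--1748.

\bibitem{cts} J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov,
\emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem{gs} P.~Gille and T.~Szamuely, \emph{Central simple algebras
and Galois cohomology}, Cambridge Univ. Press, 2006.

\bibitem{hns} T.~Hanke, D.~Neftin and J.~Sonn, \emph{Noncrossed product
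bounds over Henselian fields}, Algebra Number Theory 8 (2014).

\bibitem{hnw} T.~Hanke, D.~Neftin and A.~Wadsworth, \emph{Galois
subfields of tame division algebras}, arXiv:1310.4436.

\bibitem{hanke-sonn} T.~Hanke and J.~Sonn, \emph{The location of
noncrossed products in Brauer groups of Laurent series fields over
global fields}, Math. Ann. 350 (2011), 313--337.

\bibitem{jw} B.~Jacob and A.~Wadsworth, \emph{Division algebras over
Henselian fields}, J. Algebra 128 (1990), 126--179.

\bibitem{jacobson} N.~Jacobson, \emph{Finite-dimensional division
algebras over fields}, Springer, 1996.

\bibitem{kato} K.~Kato, \emph{Swan conductors for characters of degree
one in the imperfect residue field case}, Contemp. Math. 83 (1989),
101--131.

\bibitem{saltman78} D.~Saltman, \emph{Noncrossed product $p$-algebras
and Galois $p$-extensions}, J. Algebra 52 (1978), 302--314.

\bibitem{saltman80} D.~Saltman, \emph{Division algebras over discrete
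valued fields}, Comm. Algebra 8 (1980), 1749--1774.

\bibitem{tignol} J.-P. Tignol, \emph{Alg\`ebres \`a division et
extensions de corps sauvagement ramifi\'ees de degr\'e premier}, J.
Reine Angew. Math. 404 (1990), 1--38.

\bibitem{witt} E.~Witt, \emph{Schiefk\"orper \"uber diskret bewerteten
K\"orpern}, J. Reine Angew. Math. 176 (1937), 153--156.

\bibitem{zhao} Y.~Zhao, \emph{Brauer $p$-dimension and Kato's Swan
conductor}, arXiv:2410.02926.

\bibitem{zheglov} A.~B. Zheglov, \emph{Wild division algebras over
Laurent series fields}, arXiv:math/0503637.

\end{thebibliography}

\end{document}
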